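\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\nxt}{\mathtt{next}}
\newcommand{\inc}{\mathtt{inc}}
\newcommand{\dec}{\mathtt{dec}}
\newcommand{\zero}{\mathtt{zero}}
\newcommand{\idle}{\mathtt{idle}}
\newcommand{\up}{\mathtt{up}}
\newcommand{\down}{\mathtt{down}}
\newcommand{\acc}{\mathtt{acc}}
\newcommand{\rej}{\mathtt{rej}}

\begin{document}
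\title{The limits of exact reasoning for\\ real-time probabilistic processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when reachability probabilities of finite generalized semi-Markov processes can be compared exactly with a rational number. For a finite set of expolynomial clock distributions that includes the exponential, the comparison is decidable if and only if every distribution in the set is matrix-exponential. It is also undecidable when every clock is uniform on $[0,1]$. The processes that we construct have no nondeterminism, use a bounded number of clocks and reach a verdict in bounded expected time.

A deadline changes the answer. For all expolynomial distributions, and with no limit on the number of events, we compute time-bounded reachability probabilities in closed form and decide their comparison with a threshold.

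Undecidability extends to expected hitting times, steady-state rewards, trace equivalence and the bisimulation pseudometric of Gupta, Jagadeesan and Panangaden. It also holds for model checking one fixed continuous-time Markov chain against deterministic timed automata.
\end{abstract}

\section{Introduction}

The basic question of probabilistic verification is whether a system reaches a given set of states with probability above a given threshold. For a finite continuous-time Markov chain (CTMC), linear algebra answers it exactly. Delays in real systems are seldom memoryless, however. The standard model that allows other delays is the generalized semi-Markov process (GSMP), in which several clocks, each with its own distribution, race to cause the next transition~\cite{Whi80}. How much of the exact theory survives seems to depend on the distributions. Two examples show the contrast.
\begin{itemize}
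\item Suppose that every delay is a sum of two exponential delays. One extra bit per clock records which of the two is in progress. The system is again a finite CTMC, and its reachability probabilities are rational.
\item Suppose that every delay is uniform on $[0,1]$. The future now depends on the exact ages of all running clocks. Reachability probabilities solve integral equations in several variables, and the available methods only approximate the solutions.
\end{itemize}
Is there a better method for the second example, or is approximation the most that one can hope for?

The algorithmic study of GSMPs goes back to Alur, Courcoubetis and Dill~\cite{ACD91}, who treated the thresholds $0$ and $1$; see~\cite{BKKR11} for a correction concerning fixed delays. For other thresholds, the work since then is of two kinds. Exact and symbolic methods restrict the model. They allow only one non-exponential clock at a time~\cite{AC87}, or one clock that outlives a transition~\cite{BA07}, or a bounded number of events~\cite{AB06,HPRV12}. Methods without such restrictions approximate~\cite{KNSS00,BKKR11,DHP26}. The same division appears, between one clock and several, when a CTMC is checked against a deterministic timed automaton~\cite{CHKM11,Fu13}. Gupta, Jagadeesan and Panangaden~\cite{GJP06} argued that exact reasoning about GSMPs is too sensitive to numerical data, and developed a pseudometric for approximate reasoning.

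None of these papers shows that exact answers are unobtainable. Undecidability is known for stochastic timed games~\cite{BF09,ABKMT16}, where a player selects the precise delays that encode a computation; the case without players is listed as open in~\cite{ABKMT16}. A GSMP whose clocks have densities offers much less to work with. Nobody selects its delays, it cannot copy a clock value, and it cannot test two times for equality.

We show that exact comparison is nevertheless undecidable, already when all clocks are uniform on $[0,1]$. It is also undecidable when exponential clocks are combined with \emph{any one} distribution that has what we call a break. Uniform, triangular, deterministic, shifted exponential, truncated normal and Pareto distributions with rational parameters all have breaks.

Secondly, this gives a complete classification for expolynomial distributions, the class on which symbolic methods for GSMPs are based. An expolynomial distribution either has a break or is matrix-exponential, and in the latter case linear algebra still applies, as in the first example. Within this class, then, exact analysis goes no further than the method of phases.

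Thirdly, we show that the time-bounded problem is decidable for all expolynomial distributions. This extends the theorem of Aziz, Sanwal, Singhal and Brayton~\cite{ASSB00} on time-bounded reachability in CTMCs, and removes the bound on the number of events required in~\cite{AB06}.

Finally, we transfer undecidability to the quantities studied in~\cite{GJP06}: hitting times, rewards and the pseudometric itself. We also settle exact model checking of CTMCs against deterministic timed automata, with and without a deadline.

The main idea is to store a counter in the degree of a polynomial density, which no individual run can see. The process guesses a computation of a counter machine and gives its guess a random sign. For an incorrect guess the two signs are exactly equally likely, and for a correct guess they are not. Three ingredients come from elsewhere. Replacing zero tests by resets and a final check for losses is the standard route to undecidability for reset nets, a result of Araki and Kasami~\cite{AK76}. Weights that vanish when a counter goes negative are used for polynomial automata in~\cite{BDSW17}. The conversion of signed weights into probabilities goes back to Turakainen~\cite{Tur69}.

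Sections~\ref{sec:gsmp} and~\ref{sec:laws} describe the model and the distributions. Section~\ref{sec:nested} builds a counter from nested intervals, and Section~\ref{sec:machines} combines three such counters to check a computation. Section~\ref{sec:undec} implements the check in a GSMP. Section~\ref{sec:dec} gives the algorithms and the classification, and Section~\ref{sec:examples} the applications.

\section{Generalized semi-Markov processes}\label{sec:gsmp}

By a \emph{law} we mean a probability distribution on $(0,\infty)$. We write $\Exp$ for the exponential law of rate $1$ and $\Unif$ for the uniform law on $[0,1]$.

\begin{definition}
A \textbf{GSMP} consists of the following data.
\begin{enumerate}
\item A finite set $S$ of states, labelled by sets of atomic propositions, and an initial state.
\item A finite set of clocks, a law $\nu_i$ for each clock $i$, and a nonempty set $I(s)$ of running clocks for each state $s$.
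\item For each $s$ and each nonempty $E\subseteq I(s)$, a probability distribution $\nxt_E(s,\cdot)$ on $S$ with rational values.
\end{enumerate}
A \textbf{generalized state} is a state together with a positive value for each of its running clocks.
\end{definition}

To \emph{set} a clock is to give it a fresh value, drawn independently from its law. At time $0$ the clocks of the initial state are set. Running clocks decrease at rate $1$. When the clocks in $E$ are the first to reach $0$, they \emph{expire}, and a new state $s'$ is drawn from $\nxt_E(s,\cdot)$. The clocks in $I(s')\cap(I(s)\setminus E)$ keep their values, the other clocks in $I(s')$ are set, and the remaining clocks are discarded.

If there are $K$ clocks, then among any $K+1$ consecutive transitions, one is caused by a clock that was set by another. For a suitable $\varepsilon>0$, such a block of transitions therefore lasts longer than $\varepsilon$ with conditional probability bounded away from zero. So time diverges almost surely.

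Simultaneous expiry, which we treat as in~\cite{BKKR11}, matters only for laws with atoms. When all laws have continuous densities, our model is the special case of the one in~\cite{GJP06} with unit rates and one density per clock.

\begin{definition}
Let $\cD$ be a set of laws. A GSMP is \textbf{over} $\cD$ if the laws of its clocks belong to $\cD$. The \textbf{threshold problem} over $\cD$ takes such a GSMP, a set of target states and a rational $\theta$, and asks whether the probability of reaching the target exceeds $\theta$.
\end{definition}

Our results on this problem hold equally with $<$, $\le$, $=$ or $\ge$ in place of $>$.

\section{Clock distributions}\label{sec:laws}

We describe a law by its distribution function $F$, which is $0$ on the negative axis. An \emph{exponential polynomial} is a finite sum of terms $c\,t^je^{\lambda t}$, where $c$ and $\lambda$ are complex algebraic numbers.

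\begin{definition}
A law is \textbf{expolynomial} if there are rationals $0=b_0<\dots<b_m$ and exponential polynomials $g_0,\dots,g_m$, its \textbf{pieces}, such that
\[ F(t)=g_l(t-b_l)\qquad\text{for } b_l\le t<b_{l+1}, \]
where $b_{m+1}=\infty$. It is \textbf{matrix-exponential} if one piece suffices.
\end{definition}

Phase-type laws with rational data are matrix-exponential. Fixed delays, shifted exponentials and piecewise polynomial densities with rational data are expolynomial. Our undecidability proof uses only the following property of a law. Here $\partial$ is differentiation in the sense of Schwartz distributions on the real line, and $\delta_b$ is the unit mass at $b$.

\begin{definition}
A law has a \textbf{break} at a rational $b>0$ if some linear differential operator with coefficients in $\Q[t]$ maps $F$ to $c\,\delta_b$ for a real $c\neq0$.
\end{definition}

\begin{example}
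For the fixed delay $1$ we have $\partial F=\delta_1$. For $\Unif$ we have $t\,\partial^2F=-\delta_1$. For the Pareto law $F(t)=1-t^{-a}$, $t\geq1$, with $a$ rational, we have $(t\partial+a+1)\partial F=a\delta_1$. For a normal law with rational mean $\mu$ and variance $v$, truncated to $[0,1]$, the operator $t\,(v\partial+t-\mu)\,\partial$ exhibits a break at $1$.
\end{example}

\begin{lemma}\label{lem:hasbreak}
An expolynomial law that is not matrix-exponential has a break.
\end{lemma}
\begin{proof}
The exponents are algebraic, so there is a nonzero $\chi\in\Q[z]$ such that $\chi(\partial)$ annihilates every piece. Then $\chi(\partial)F$ is a finite combination of derivatives of the $\delta_{b_l}$. If it vanished on $(0,\infty)$, then $F$ would be analytic there and so equal to $g_0$. Hence it has a nonzero component at some $b=b_l>0$. Let $j$ be the highest order of derivative in this component. Multiplication by $(t-b)^j\prod_{l'\ne l}(t-b_{l'})^M$, for large $M$, leaves a nonzero multiple of $\delta_b$.
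\end{proof}

Write $(\cI g)(t)=\int_0^tg$. For an integer $q\ge0$, let $x_+^q$ be $x^q$ if $x>0$ and $0$ otherwise. A break lets us extract such a truncated power from $F$.

\begin{lemma}\label{lem:power}
If a law has a break at $b$, there are an integer $q\ge0$, a real $c>0$ and finitely many polynomials $f_j\in\Q[t]$ such that, almost everywhere,
\[ c\,(t-b)_+^q=\sum_{j\ge0} f_j(t)\,(\cI^jF)(t). \]
\end{lemma}
\begin{proof}
Write the defining identity as $\sum_{j=0}^{q+1}\partial^j(a_jF)=c'\delta_b$, with $a_j\in\Q[t]$ and, after a change of sign if necessary, $c'>0$. On distributions supported in $[0,\infty)$ the operator $\cI$ is inverse to $\partial$. Therefore
\[ \frac{c'}{q!}\,(t-b)_+^q=\sum_{j=0}^{q+1}\cI^{q+1-j}(a_jF). \]
Integration by parts shows that the $\Q[t]$-span of the functions $\cI^jF$ is closed under $\cI$.
\end{proof}

\section{Nested intervals}\label{sec:nested}

This section and the next concern integrals only. Fix an integer $q\geq 0$ and put $\ell=2q+2$. Intervals are compact and have positive length, and we integrate over intervals using Lebesgue measure on their two endpoints. For $A=[u,v]$ and $A'=[u',v']$ define
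\[ N(A,A')=(u-u')_+^q\,(v'-v)_+^q . \]
This is positive if $A$ lies in the interior of $A'$, and zero otherwise. Dirichlet's integral gives, for integers $\alpha\ge0$,
\begin{equation}\label{eq:dirichlet}
\int N(A,A')\,|A|^\alpha\,dA=\mu_\alpha\,|A'|^{\alpha+\ell},
\qquad \mu_\alpha=\frac{q!^2\,\alpha!}{(\alpha+\ell)!}.
\end{equation}
The ratio $\mu_{\alpha+1}/\mu_\alpha=(\alpha+1)/(\alpha+\ell+1)$ is strictly increasing in $\alpha$. This is what allows us to compare two exponents.

\begin{definition}
Let $P=(A,B)$ and $P'=(A',B')$ be pairs of intervals, with lengths $x,y$ and $x',y'$. The three \textbf{counter kernels} are
\begin{align*}
K_\idle(P,P')&=N(A,A')\,N(B,B'),\\
K_\up(P,P')&=K_\idle(P,P')\cdot x',\\
K_\down(P,P')&=K_\idle(P,P')\cdot(xy'-x'y)\,y'.
\end{align*}
\end{definition}

Only $K_\down$ takes both signs.

\begin{lemma}\label{lem:counter}
Let $o_1,\dots,o_n\in\{\idle,\up,\down\}$, where $n\ge0$. There are a constant $\gamma$ and integers $\alpha,\beta\ge0$ such that, for every pair $P^n$ with lengths $x,y$,
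\[ \int\prod_{r=1}^nK_{o_r}(P^{r-1},P^r)\;dP^0\cdots dP^{n-1}=\gamma\,x^\alpha y^\beta . \]
If every prefix of $o_1\cdots o_n$ contains at least as many $\up$ as $\down$, then $\gamma>0$. Otherwise $\gamma=0$.
\end{lemma}
\begin{proof}
The integrand is bounded and has bounded support, so we may integrate one pair at a time. By~\eqref{eq:dirichlet}, the three kernels act on monomials as follows:
\begin{align*}
\idle:\quad x^\alpha y^\beta&\longmapsto \mu_\alpha\mu_\beta\;x^{\alpha+\ell}\,y^{\beta+\ell},\\
\up:\quad x^\alpha y^\beta&\longmapsto \mu_\alpha\mu_\beta\;x^{\alpha+\ell+1}\,y^{\beta+\ell},\\
\down:\quad x^\alpha y^\beta&\longmapsto (\mu_{\alpha+1}\mu_\beta-\mu_\alpha\mu_{\beta+1})\;x^{\alpha+\ell+1}\,y^{\beta+\ell+2}.
\end{align*}
We start from $\alpha=\beta=0$, so $\alpha-\beta$ is always the number of $\up$ minus the number of $\down$ so far. The coefficient in the last line has the sign of $\alpha-\beta$. Hence the constant stays positive unless $\down$ is applied when $\alpha=\beta$. If that happens it becomes zero, and remains zero.
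\end{proof}

\begin{example}
Take $q=0$. The sequence $\up$ gives $x^3y^2/4$. The sequence $\up\,\down$ gives $x^6y^6/14400$. The sequence $\up\,\down\,\down$ gives $0$.
\end{example}

\section{Nested intervals and counter machines}\label{sec:machines}

Let $\Sigma=\{\inc_j,\dec_j,\zero_j\mid j=1,2\}$. The \emph{$j$-balance} of a word is its number of $\inc_j$ minus its number of $\dec_j$. A word is \emph{valid} if, for $j=1,2$, the $j$-balance of its prefixes is never negative, and is zero at every occurrence of $\zero_j$ and at the end.

We consider two-counter machines that start with empty counters and empty them again before halting. Their halting problem is undecidable~\cite{Min67}. The finite control of such a machine defines a regular language $L\subseteq\Sigma^*$, the instruction sequences that lead from its start to its halt. The machine halts exactly when $L$ contains a valid word.

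Lemma~\ref{lem:counter} checks that a counter stays nonnegative, but it provides no zero test. We make up for this with a third counter that runs backwards in time.

\begin{lemma}\label{lem:valid}
A word $w$ is valid if and only if both of the following hold.
\begin{itemize}
\item[(a)] For $j=1,2$, in each maximal factor of $w$ without $\zero_j$, every prefix has nonnegative $j$-balance.
\item[(b)] Every suffix of $w$ has at least as many decrements as increments, counting both counters together.
\end{itemize}
\end{lemma}
\begin{proof}
A valid word satisfies (a) because counter $j$ is zero at the start of each such factor. It satisfies (b) because the sum of the counters is nonnegative and ends at zero. Conversely, (a) gives every maximal factor without $\zero_j$ a nonnegative $j$-balance. By (b), applied to $w$ itself, the sum of these balances over all factors and both values of $j$ is at most zero. So each balance is zero, and (a) then shows that $w$ is valid.
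\end{proof}

To a word $w=\sigma_1\cdots\sigma_n$ we assign \emph{rounds} $0,\dots,n$. Round $r$ consists of sixteen positions $p_{r,1}<\dots<p_{r,16}$, which we group into three \emph{frames} and three pairs of intervals:
\begin{align*}
C_1^r&=[p_{r,1},p_{r,6}], & P_1^r&=([p_{r,2},p_{r,3}],\,[p_{r,4},p_{r,5}]),\\
C_0^r&=[p_{r,6},p_{r,11}], & P_0^r&=([p_{r,7},p_{r,8}],\,[p_{r,9},p_{r,10}]),\\
C_2^r&=[p_{r,11},p_{r,16}], & P_2^r&=([p_{r,12},p_{r,13}],\,[p_{r,14},p_{r,15}]).
\end{align*}
A pair $(A,B)$ \emph{fits} in $C$ if $A$ is strictly to the left of $B$ and both lie in the interior of $C$. Once the frames are given, the ordering of round $r$ says precisely that each $P_j^r$ fits in $C_j^r$. We say that the frames \emph{shrink} if $C_j^r$ lies in the interior of $C_j^{r-1}$ for $j=1,2$ and $1\le r\le n$. The middle frames $C_0^r$ then grow.

\begin{definition}
The \textbf{weight} of the letter $\sigma$ at step $r\geq1$ is
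\[ G_\sigma^r=N(C_1^r,C_1^{r-1})\;N(C_2^r,C_2^{r-1})\;H_0H_1H_2, \]
where, for $j=1,2$,
\[
H_j=\begin{cases}
K_\up(P_j^{r-1},P_j^r)&\sigma=\inc_j,\\
K_\down(P_j^{r-1},P_j^r)&\sigma=\dec_j,\\
1&\sigma=\zero_j,\\
K_\idle(P_j^{r-1},P_j^r)&\text{otherwise},
\end{cases}
\qquad
H_0=\begin{cases}
K_\up(P_0^r,P_0^{r-1})&\sigma\in\{\dec_1,\dec_2\},\\
K_\down(P_0^r,P_0^{r-1})&\sigma\in\{\inc_1,\inc_2\},\\
K_\idle(P_0^r,P_0^{r-1})&\text{otherwise}.
\end{cases}
\]
For fixed frames in all rounds, $V_w$ is the integral of $\prod_{r=1}^nG^r_{\sigma_r}$ over all pairs that fit in their frames.
\end{definition}

The domain and the integrand are bounded, so $V_w$ is a well-defined function of the frames. The requirement that pairs fit might be expected to spoil the cancellation in Lemma~\ref{lem:counter}. The frames move so as to prevent this.

\begin{lemma}\label{lem:word}
If $w$ is valid and the frames shrink, then $V_w>0$. In all other cases $V_w=0$.
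\end{lemma}
\begin{proof}
If the frames do not shrink, the integrand is zero. Suppose that they do. Then $V_w$ is a positive number times the product of three integrals, one over the pairs $P_j^0,\dots,P_j^n$ for each $j$. We use the following observation. If $K_o(P,P')\ne0$ for some $o$, if $P'$ fits in $C'$, and if $C'\subseteq C$, then $P$ fits in $C$.

Let $j\in\{1,2\}$. Divide the rounds into blocks, starting a new block at round $r$ whenever $\sigma_r=\zero_j$. The $j$th integral factors over the blocks. The frames $C_j^r$ decrease with $r$. So wherever the integrand is nonzero, fitting in the last round of a block implies fitting in its earlier rounds, and we may drop the earlier constraints. By Lemma~\ref{lem:counter}, the block contributes $\gamma\int x^\alpha y^\beta\,dP$, where $P$ ranges over the pairs that fit in its last frame. This last integral is positive. Hence the integrals for $j=1,2$ are both positive if condition (a) holds, and one of them is zero otherwise.

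For $j=0$ read the rounds in the order $n,\dots,0$. The frames $C_0^r$ decrease in this order, so only the constraint in round $0$ is needed. Lemma~\ref{lem:counter} applies to the reversed word, with decrements as $\up$ and increments as $\down$. The integral is positive if condition (b) holds, and zero otherwise. Lemma~\ref{lem:valid} completes the proof.
\end{proof}

\section{Undecidability of the threshold problem}\label{sec:undec}

We treat two cases together.
\begin{itemize}
\item In the \emph{uniform case}, $\cD=\{\Unif\}$ and $b=q=1$.
\item In the \emph{exponential case}, $\cD=\{\Exp,\nu\}$, where $\nu$ has distribution function $F$ and a break at $b$. We take $q$ and $c$ from Lemma~\ref{lem:power}.
\end{itemize}
One clock, with law $\Unif$ or $\Exp$ respectively, is set again each time it expires. We call its expiries \emph{ticks} and number them in groups of sixteen:
\[ t_{0,1}<\dots<t_{0,16}<t_{1,1}<\dots<t_{1,16}<t_{2,1}<\cdots. \]
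The positions of Section~\ref{sec:machines} are $p_{r,i}=t_{r,i}-rb$. The weight $G_\sigma^r$ is then a function of the differences between the $32$ ticks of rounds $r-1$ and $r$, and it is the same function for every $r$. We write
\[ d_i=p_{r,i}-p_{r-1,i}=t_{r,i}-t_{r-1,i}-b. \]

\subsection{Weights as probabilities}

A \emph{probe} is a finite-state component with its own clocks, whose laws are in $\cD$. It is started at one tick and read at a later tick. When it is read it reports success or failure, and its clocks are discarded. It has no effect on the ticks.

An \emph{experiment} is a finite list of probes, each attached to two of the $32$ ticks of two consecutive rounds. It succeeds if all its probes succeed. Given the ticks, distinct probes are independent, so their probabilities of success multiply.

\begin{definition}
A function of the $32$ ticks is \textbf{realizable} if it is almost surely equal to a rational linear combination of conditional success probabilities of experiments, given the ticks.
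\end{definition}

Realizable functions form a $\Q$-algebra, whose unit is given by the empty experiment.

\begin{lemma}\label{lem:realize}
For each $\sigma\in\Sigma$ there is a function $h_\sigma\ge0$ of the frames of two consecutive rounds, positive whenever $d_1>0$, such that $h_\sigma G_\sigma^r$ is realizable. Neither $h_\sigma$ nor the realization depends on $r$.
\end{lemma}
\begin{proof}
The weight is the product of $(d_1)_+^q$, some number $m$ of further factors $(\pm d_i)_+^q$, and a rational polynomial in the gaps between consecutive ticks.

\emph{Uniform case.} A gap $\Delta$ is at most $1$, so it is the probability that a $\Unif$ clock set at its beginning has expired by its end. Thus gaps are realizable, and so is each $d_i$. The probability that a $\Unif$ clock set at $t_{r-1,i}$ is still running at $t_{r,i}$ is $(-d_i)_+$. Finally $(d_i)_+=d_i+(-d_i)_+$. We take $h_\sigma=1$.

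\emph{Exponential case.} A probe can generate a Poisson process of rate $1$ and count its points up to a fixed bound. Let $\Delta$ be the time between its start and its reading. Requiring no point gives success probability $e^{-\Delta}$, and requiring exactly one gives $\Delta e^{-\Delta}$. A probe can also set a $\nu$ clock at the $j$th point, or at the start if $j=0$, and require that there be exactly $j$ points and that this clock have expired. Its success probability is $e^{-\Delta}(\cI^jF)(\Delta)$. Indeed, for $j\geq1$ it equals
\[ e^{-\Delta}\int_0^\Delta\frac{s^{j-1}}{(j-1)!}\,F(\Delta-s)\,ds . \]

Put $D=t_{r,16}-t_{r-1,1}$, which is a function of the frames. By adding probes that require no point in the rest of $[t_{r-1,1},t_{r,16}]$, we realize
\[ e^{-D},\qquad e^{-D}\Delta,\qquad e^{-D}(\cI^jF)(\Delta) \]
for the time $\Delta$ between any two of the $32$ ticks. So if $Y$ is a rational polynomial of degree at most $M$ in the quantities $\Delta$ and $(\cI^jF)(\Delta)$, then $e^{-MD}Y$ is realizable.

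By Lemma~\ref{lem:power}, $Z_i=c\,(d_i)_+^q$ is almost surely such a polynomial. When $d_1>0$ and $d_i\neq0$ we have
\[ c\,d_1^q\,(d_i)_+^q=d_1^qZ_i,\qquad
c\,d_1^q\,(-d_i)_+^q=(-1)^q\bigl(d_i^qZ_1-d_1^qZ_i\bigr). \]
In $G_\sigma^r$ replace $(d_1)_+^q$ by $Z_1$, and replace each of the $m$ further factors by the corresponding right-hand side. The result is a polynomial $Y$ of the required kind. It equals $c\,(c\,(d_1)_+^q)^m\,G_\sigma^r$ almost surely, since both vanish when $d_1\le0$. We take $h_\sigma=e^{-MD}c\,(c\,(d_1)_+^q)^m$.
\end{proof}

\subsection{The reduction}

\begin{theorem}\label{thm:undec}
Let $\cD=\{\Unif\}$, or let $\cD=\{\Exp,\nu\}$ where $\nu$ has a break. From a two-counter machine one can compute a GSMP over $\cD$ that almost surely ends in one of two absorbing states $\acc$ and $\rej$, and whose probability $\pi$ of reaching $\acc$ satisfies
\[ \pi>\tfrac12\ \text{ if the machine halts},\qquad \pi=\tfrac12\ \text{ otherwise}. \]
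The number of clocks depends only on $\cD$. In particular, the threshold problem over $\cD$ is undecidable.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:realize}, write $h_\sigma G^r_\sigma=\sum_X a_{\sigma,X}\,\rho_X$. Here $X$ ranges over a fixed finite set of experiments, $\rho_X$ is the conditional success probability of $X$, and the coefficients are rational. Choose an integer $\Lambda\geq\max_\sigma\sum_X|a_{\sigma,X}|$. These data do not depend on the machine. Let $L$ be the regular language of the machine.

The GSMP keeps in its state the number of ticks modulo $16$, a \emph{score} in $\{-1,0,1\}$, initially $1$, and the state of a deterministic automaton for $L$. It behaves as follows.
\begin{enumerate}
\item At the first tick of each round, it declares with probability $\frac12$ that this round is the last.
\item If round $r-1$ is not the last, then at the same tick it draws $\sigma_r$ uniformly from $\Sigma$ and feeds it to the automaton. It selects the experiment $X$ with probability $|a_{\sigma_r,X}|/\Lambda$, and no experiment with the remaining probability.
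\item The selected experiment runs during rounds $r-1$ and $r$. If it succeeds, the score is multiplied by the sign of $a_{\sigma_r,X}$. If it fails, or if none was selected, the score becomes $0$.
\item In the uniform case, one more clock is set at time $0$ and discarded at $t_{0,16}$. If it expires first, the score becomes $0$.
\item At the last tick of the last round, the score becomes $0$ if the word drawn is not in $L$. With final score $\xi$, the process moves to $\acc$ with probability $(1+\xi)/2$ and to $\rej$ otherwise.
\end{enumerate}
At most two experiments are in progress at once. Two banks of probe clocks, used alternately, therefore suffice. The number of rounds is almost surely finite, and $\pi=\frac12+\frac12\E\xi$.

A word $w=\sigma_1\cdots\sigma_n$ is drawn with probability $\frac12\,12^{-n}$, independently of the ticks. Given the word and the ticks, the multipliers in item~3 are independent, and the one for step $r$ has mean $h_{\sigma_r}G^r_{\sigma_r}/\Lambda$. Hence
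\begin{equation}\label{eq:sum}
\E\xi=\frac12\sum_{w\in L}(12\Lambda)^{-|w|}\;\E\Bigl[h_0\prod_{r=1}^{|w|}h_{\sigma_r}G^r_{\sigma_r}\Bigr],
\end{equation}
where $h_{\sigma_r}$ is evaluated on rounds $r-1$ and $r$, and where $h_0=(1-t_{0,16})_+$ in the uniform case and $h_0=1$ in the exponential case. The series converges absolutely, because $|h_\sigma G^r_\sigma|\le\Lambda$ almost surely.

Consider the term for $w$. In the exponential case, the ticks of rounds $0,\dots,n$ have density $e^{-t_{n,16}}$ on the set of increasing positive sequences. In the uniform case their density on this set is the indicator that all gaps are less than $1$. This indicator can be omitted. Indeed, wherever the integrand is nonzero we have $t_{0,16}<1$, and the frames shrink, so that $t_{r,16}-t_{r-1,16}<1$ for $1\le r\le n$.

In both cases, then, the density may be taken to depend on the frames alone. The same is true of the constraints $0<t_{0,1}$ and $t_{r-1,16}<t_{r,1}$, and of all the factors $h$. The remaining constraints say that the pairs fit in their frames. By Fubini's theorem the expectation for $w$ has the form
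\begin{equation}\label{eq:frames}
\int g_w\,V_w ,
\end{equation}
an integral over the frames with $g_w\ge0$. Moreover $g_w>0$ on the nonempty open set where the frames shrink and $0<p_{0,1}<p_{0,16}<b$. By Lemma~\ref{lem:word}, the integral is positive if $w$ is valid and zero otherwise. So $\E\xi\geq0$, with strict inequality exactly when $L$ contains a valid word.
\end{proof}

Taking $\acc$ or $\rej$ as the target gives undecidability for each of the five comparison relations. Taking for $\nu$ the density $6t(1-t)$ on $[0,1]$ gives it for densities that are continuous on $[0,\infty)$, as required in~\cite{GJP06}.

The length of the word has mean $1$ and is independent of the ticks. The expected time to a verdict is therefore exactly $32\tau$, where $\tau\in\{\frac12,1\}$ is the mean gap between ticks.

\section{Decidable cases}\label{sec:dec}

Let $\cR$ be the ring of finite sums $\sum c_je^{\lambda_j}$ with $c_j$ and $\lambda_j$ algebraic. The Lindemann--Weierstrass theorem~\cite[Theorem~1.4]{Bak75} says that such a sum with distinct $\lambda_j$ vanishes only if every $c_j$ is zero. A real element of $\cR$ can therefore be compared with a rational: we test for equality, and if that fails we approximate. This is how the theorem is used for CTMCs in~\cite{ASSB00}.

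\subsection{Bounded time}

There is no bound on the number of events before a deadline. However, only boundedly many clock values are in use at the integer times. We integrate explicitly over the moments at which these were set, and sum over all other events by a matrix exponential.

\begin{theorem}\label{thm:bounded}
Given a GSMP with expolynomial laws, a target and a rational $T>0$, one can compute the probability of reaching the target by time $T$ as an element of $\cR$. Its comparison with a rational threshold is decidable.
\end{theorem}
\begin{proof}
Rescale time so that $T$ and all endpoints of pieces are integers. All atoms are then at positive integers. Add to the state a bit that records a visit to the target, so that only the state at time $T$ matters. Let $K$ be the number of clocks.

\emph{Histories.} A history lists the transitions in $[0,T]$, with their times and their sets of expiring clocks. A \emph{use} of a clock begins when the clock is set, and ends when it expires, is discarded or reaches time $T$. Its \emph{age} is the time since it began. Call an expiry \emph{forced} if the age is an integer and \emph{free} otherwise. Transition times are sums of independent clock values, and a value that is not an integer comes from the absolutely continuous part of its law. So, almost surely, a free expiry is not simultaneous with another expiry, and the times of the free expiries have distinct nonzero fractional parts.

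A history is determined by discrete data and the times of its free expiries. Its density with respect to these times is the product of its transition probabilities and one factor for each use. For a use with distribution function $F$ that ends at age $a$, this factor is $F'(a)$ for a free expiry, $F(a)-F(a-)$ for a forced expiry, and $1-F(a)$ otherwise.

\emph{Cuts.} Consider the uses that are running just before one of the times $1,\dots,T$. Let $0=u_0<u_1<\dots<u_M<1$ list $0$ and the fractional parts of their starting times. We call these numbers \emph{phases}; note that $M\le KT$. The \emph{cuts} are the points $j+u_l$ in $[0,T]$, with $j$ an integer, and we name them by $(j,l)$.

The \emph{origin} of a use is the name of the cut at which it begins, or $*$ if it does not begin at a cut. A use with origin $*$ ends before the next integer, so its age stays below $1$. Any other use has integer age only at cuts. Thus, strictly between consecutive cuts, all expiries are free and no use passes from one piece of its law to another.

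A \emph{configuration} is a state together with the origins of its running clocks. The \emph{skeleton} of a history records $M$ and, at each cut, the configurations just before and just after it and the transition, if any, that occurs there. The origins tell us which of these expiries are free. Call a skeleton admissible if
\begin{itemize}
\item it starts in the initial configuration, follows the rules of the GSMP at each cut, and ends with the target bit set;
\item just before the times $1,\dots,T$, no origin is $*$, and each of $u_1,\dots,u_M$ occurs at least once as the phase of an origin;
\item there is no free expiry of phase $u_0$, and there is exactly one of each other phase, with no other clock expiring at the same cut.
\end{itemize}
Almost every history that visits the target has an admissible skeleton. For the last condition, trace a transition of phase $u_l\neq0$ back through forced expiries until a free one is found.

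Conversely, choose an admissible skeleton and numbers $0<u_1<\dots<u_M<1$. Between each two consecutive cuts, choose a sequence of free expiries that connects the prescribed configurations. This produces a history whose phases are exactly the chosen ones. There are finitely many admissible skeletons, and we can list them. So it suffices to compute the contribution of each.

\emph{Between cuts.} Fix a skeleton and an interval between consecutive cuts. A configuration $\kappa$ determines which piece $g_i$ applies to each running clock $i$ in this interval, independently of the values of the phases. Let the \emph{local age} $a_i$ be the age minus the left endpoint of that piece. Choose a finite-dimensional space $\cE$, spanned by functions $t^je^{\lambda t}$ with $\lambda$ algebraic, that is closed under differentiation and contains $1$ and all pieces. Let $\cV$ be the finite-dimensional space of functions $\Phi(\kappa,a)$ that, for each $\kappa$, are linear combinations of products $\prod_i\phi_i(a_i)$ with $\phi_i\in\cE$. Define $\mathsf D=\sum_i\partial/\partial a_i$ and
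\[
(\mathsf J\Phi)(\kappa,a)=\sum_{i\in I(s)}\sum_{s'}\nxt_{\{i\}}(s,s')\;g_i'(a_i)
\prod_{j\in I(s)\setminus(I(s')\cup\{i\})}\bigl(1-g_j(a_j)\bigr)\;\Phi(\kappa',a').
\]
Here $s$ is the state of $\kappa$. In $(\kappa',a')$ the state is $s'$, the surviving clocks keep their origins and local ages, and the newly set clocks have origin $*$ and local age $0$.

In each summand, every variable $a_j$ occurs in just one factor. Hence $\mathsf J$ maps $\cV$ to itself. Both $\mathsf D$ and $\mathsf J$ have algebraic matrices in the basis of products of functions $t^je^{\lambda t}$. The operator $e^{z\mathsf D}$ advances all ages by $z$, and $\mathsf J$ accounts for one free expiry. If the interval has length $z$, the sum over all sequences of free expiries in it is therefore given by the Dyson series
\begin{equation}\label{eq:dyson}
\sum_{n\ge0}\ \int_{0<z_1<\dots<z_n<z}e^{z_1\mathsf D}\,\mathsf J\,e^{(z_2-z_1)\mathsf D}\cdots\mathsf J\,e^{(z-z_n)\mathsf D}\,dz_1\cdots dz_n=e^{z(\mathsf D+\mathsf J)} .
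\end{equation}
We need the block of this matrix between the two prescribed configurations. By the Jordan decomposition, its entries are computable exponential polynomials in $z$.

\emph{At cuts.} The operator at a cut multiplies by the transition probability, if there is a transition, and by the factors of the uses that end there. It sets new local ages to $0$. It also translates by an integer the local age of each use that enters a new piece. The factor of a use that ends at an integer age is a constant in $\cR$, and translation by an integer acts on $\cE$ by a matrix over $\cR$. So this operator has a matrix over $\cR$ that is independent of the phases. After the last cut, the uses still running contribute the function $\prod_i(1-g_i(a_i))$.

Compose these operators, apply them to this last function, and evaluate at the initial ages $0$. The intervals have lengths $u_{l+1}-u_l$, where $u_{M+1}=1$. The result is thus an $\cR$-linear combination of functions $\prod_lu_l^{j_l}e^{\lambda_lu_l}$ with algebraic $\lambda_l$. Integrating $u_1$ from $0$ to $u_2$, then $u_2$ from $0$ to $u_3$, and so on, preserves this form and ends with an element of $\cR$. Every step is effective.
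\end{proof}

For expolynomial laws, the probability $\pi$ in Theorem~\ref{thm:undec} can consequently be approximated to any precision: by Markov's inequality it is within $32\tau/T$ of the probability of reaching $\acc$ by time $T$. It follows that when $\pi\neq\frac12$, the difference has no computable positive lower bound in terms of the size of the GSMP.

\subsection{Unbounded time}

We can now state the classification. Its positive half is essentially known, since matrix-exponential delays admit a finite linear representation~\cite{BT10}. We include the short proof.

\begin{theorem}\label{thm:dichotomy}
Let $\cD$ be a finite set of expolynomial laws that contains $\Exp$. The threshold problem over $\cD$ is decidable if and only if every law in $\cD$ is matrix-exponential.
\end{theorem}
\begin{proof}
If some law is not matrix-exponential, apply Lemma~\ref{lem:hasbreak} and Theorem~\ref{thm:undec}.

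Otherwise every law has a single piece and no atoms, so the proof of Theorem~\ref{thm:bounded} needs no cuts. By~\eqref{eq:dyson}, the probability $f(t)$ of reaching the target by time $t$ is a computable exponential polynomial in $t$. Its Laplace transform $\hat f$ is a rational function with algebraic coefficients. Since $f$ is bounded and increasing, $\lim_{t\to\infty}f(t)=\lim_{z\downarrow0}z\hat f(z)$. This is an algebraic number that we can compute exactly.
\end{proof}

\section{Examples}\label{sec:examples}

We apply the construction to other questions about real-time probabilistic processes. In the first three subsections, $\cD$ is as in Theorem~\ref{thm:undec}, and $\pi$ is the acceptance probability of the GSMP built there. Each added state has a single clock, with the law of the tick clock.

\subsection{Hitting times and rewards}

\begin{corollary}
For GSMPs over $\cD$, it is undecidable whether the expected time to hit a proposition exceeds a given rational. The same holds for the long-run average reward, even for processes that regenerate in bounded expected time.
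\end{corollary}
\begin{proof}
Let the proposition hold only in $\rej$, and let $\acc$ move to $\rej$ after one more tick. The expected hitting time is $(32+\pi)\tau$.

Now redirect all transitions into $\rej$ to the initial state, and give reward rate $1$ to $\acc$ and $0$ to the other states. The process regenerates in cycles of mean length $(32+\pi)\tau$. By the renewal-reward theorem, its long-run average reward is almost surely $\pi/(32+\pi)$. Both quantities are strictly increasing in $\pi$ and rational at $\pi=\frac12$.
\end{proof}

\subsection{Trace equivalence}

Two GSMPs are \emph{trace equivalent} if their labels, viewed as functions of time, have the same distribution.

\begin{corollary}
Trace equivalence of GSMPs over $\cD$ is undecidable.
\end{corollary}
\begin{proof}
Label $\acc$ and $\rej$ by different propositions and leave the other states unlabelled. Compare this GSMP with the one in which the two labels are exchanged. A trace is determined by the verdict and its time $t_{n,16}$. So the two are equivalent exactly when $\E[\xi\,f(t_{n,16})]=0$ for every bounded measurable $f$. If the machine halts, this fails for $f=1$. Otherwise $V_w=0$ for all $w\in L$. Since $t_{n,16}$ is a function of the frames, each integral~\eqref{eq:frames} is still zero after the factor $f(t_{n,16})$ is inserted.
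\end{proof}

\subsection{The bisimulation pseudometric}

Fix a rational discount factor $0<k<1$. The pseudometric $m$ of~\cite{GJP06} on generalized states takes values in $[0,1]$. It is $1$ when the labels differ, and otherwise satisfies
\[ m(g,g')=k\cdot\inf\,\E\bigl[J(m)(f,f')\bigr]. \]
The infimum is over couplings of the random paths $f$ from $g$ and $f'$ from $g'$. The Skorohod distance $J(m)(f,f')$ is the Hausdorff distance between the graphs of the paths, where $(t,x)$ and $(t',x')$ are at distance $\max(|t-t'|,m(x,x'))$. We use only these properties.

\begin{corollary}
Given a GSMP over $\cD$, generalized states $g,g'$ with rational clock values, and a rational $\theta$, it is undecidable whether $m(g,g')>\theta$.
\end{corollary}
\begin{proof}
Add absorbing states $\top$ and $\bot$, and let $\top$ be the only labelled state. Let $\rej$ move to $\bot$, and let $\acc$ move to $\top$ or $\bot$ with equal probability. Add a state $s_0$ that moves to $\top$ or to the old initial state with equal probability. Let $g_0$ and $g_\bot$ be the states $s_0$ and $\bot$ with clock value $\frac12$.

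Write $z_g$ for the probability of reaching $\top$ from $g$, and put $z=z_{g_0}=\frac12+\frac\pi4$. Every unlabelled $g$ has $z_g\le z$, because $z_g\le\frac12$ unless its state is $s_0$.

The supremum $\eta$ of the distances between generalized states of $\bot$ satisfies $\eta\le k\eta$, so it is zero. Put $v(g)=m(g,g_\bot)$. For every path $f$ and every path $f'$ from $g_\bot$, it follows that $J(m)(f,f')=\sup_tv(f(t))$. Let $\bar v$ be the supremum of $v$ over unlabelled generalized states. For a path $f$ from an unlabelled $g$, the number $\sup_tv(f(t))$ is $1$ if $f$ reaches $\top$, and otherwise lies between $v(g)$ and $\bar v$. Hence
\[ k\bigl(z_g+(1-z_g)\,v(g)\bigr)\le v(g)\le k\bigl(z+(1-z)\,\bar v\bigr). \]
Take $g=g_0$ on the left and the supremum over $g$ on the right. This gives
\[ \frac{kz}{1-k+kz}\le v(g_0)\le\bar v\le\frac{kz}{1-k+kz}. \]
So $m(g_0,g_\bot)$ is strictly increasing in $\pi$ and rational at $\pi=\frac12$.
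\end{proof}

\subsection{Markov chains and timed automata}

A deterministic timed automaton can read the labels and sojourn times of a labelled CTMC with rational data. The model checking problem of~\cite{CHKM11} concerns the probability that the automaton reaches an accepting location.

\begin{corollary}
There is a fixed finite CTMC for which it is undecidable whether a given deterministic timed automaton with $16$ clocks accepts with probability greater than $\frac12$. For all CTMCs and deterministic timed automata, the probability of acceptance by a rational deadline can be compared exactly with a rational threshold.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:undec} with $\nu=\delta_1$. Then $q=0$, $b=c=1$ and $Z_i=F(t_{r,i}-t_{r-1,i})$ almost surely. So the $\nu$ clocks serve only to test whether $t_{r,i}-t_{r-1,i}>1$. A timed automaton performs this test with one clock for each $i$, reset at the $i$th tick of each round.

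The number of $\Exp$ clocks is independent of the machine. By memorylessness, each may be driven by its own Poisson process, whose points are ignored while that clock is not running. The discrete random choices come from a fixed finite list of rational distributions. Mark each point with the name of its Poisson process and an independent sample from each of these distributions. The superposed marked process is a fixed finite CTMC whose states are the marks. The rest of the construction is a deterministic finite-state function of the marks and the tests.

For the second claim, represent the product of a CTMC and an automaton as a GSMP. For each automaton clock and each positive constant in the guards, use a fixed delay that is restarted at every reset, and a bit that records whether it has expired. A restart is implemented by switching between two copies of the delay. The bits determine the guards almost surely, and Theorem~\ref{thm:bounded} applies.
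\end{proof}

\section{Conclusions}

Within the expolynomial laws, we have found how far the exact analysis of Markov chains extends. With a deadline it extends to all of them. Without a deadline it extends to the matrix-exponential laws and to no others. The obstruction appears in processes with bounded densities, a fixed number of clocks and frequent regeneration. The approximate reasoning proposed in~\cite{GJP06} was motivated by uncertainty in the numerical data. Our results show that it is needed even when the data are known exactly.

Several questions remain. Our argument needs a break, so it says nothing about laws that are analytic on $(0,\infty)$ but not matrix-exponential, such as the lognormal and most Weibull laws. We have not tried to minimize the number of clocks, and we do not know what happens for timed automata with two. Finally, our reduction for the pseudometric uses a positive threshold. It leaves open whether distance zero, that is, bisimilarity, is decidable for GSMPs with unit rates.

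\end{document}
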